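\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{An Exact Veto on Overlapping Heavy-Flavor Decays\\
for Higgs and Superpartner Searches at LHCb}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Displaced vertices from neutralino decays can be imitated by two $b$
hadrons that decay at nearly the same point. Neither the invariant
mass nor the corrected mass of such a vertex has an endpoint. We
construct a variable $W$ from track momenta and impact parameters and
prove that it never exceeds the total mass of the parents, whatever
their number, boosts and decay chains. A cut at 12.6 GeV therefore
removes every two-hadron overlap. No collinear-safe variable with this
property is larger, and $W$ equals the neutralino mass for half of all
fully visible three-body decays. In an idealized detector, and if other
backgrounds are small, LHCb could use a version that is insensitive to
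pile-up to probe Higgs branching ratios to neutralinos of $10^{-3}$ with
50 fb$^{-1}$ and $2\times10^{-4}$ with 300 fb$^{-1}$.
\end{abstract}

\maketitle

\section{Introduction}

In supersymmetry with baryon number violation the lightest neutralino
decays to three quarks, often after a measurable flight, and the Higgs
boson may decay to a pair of neutralinos \cite{CKR}. Kaplan and
Rehermann proposed looking for the displaced vertices at LHCb
\cite{KR}. Their main background came from two hadrons that decay too
close together to be resolved. From a limited simulation and a
kinematic estimate they assumed 400 such events per 2 fb$^{-1}$ above a
track mass of 12 GeV, and so required 100 signal events. They assumed
that overlaps of $b$ and strange hadrons could be cut away.

Heavy flavor has remained a limiting background. LHCb searched for
$h\to\chi\chi\to6q$ using pairs of vertices \cite{LHCb6q}. It found 157
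candidates in 0.62 fb$^{-1}$, compatible with $b\bar b$ production, and
set a limit near 2 pb, or 13\% of the gluon-fusion cross section. Its
displaced dijet search reached 14\% \cite{LHCbjj} and has been
extrapolated to the upgraded detector \cite{LHCbUp}. The strongest limit
we know for such masses and millimeter lifetimes is from CMS. For
two-body decays and masses above 40 GeV, it excludes branching ratios
above 1\% down to $c\tau=1.3$ mm \cite{CMSdj}. Merged vertices are also a
background at ATLAS \cite{ATLASdv}. These analyses estimate their
backgrounds from data or simulation.

The difficulty is kinematic. Two collinear hadrons of mass $m$ whose
rapidities differ by $\Delta Y$ have invariant mass $2m\cosh(\Delta Y/2)$.
For two $B$ mesons with a momentum ratio of 16 this is 22 GeV. The
corrected mass \cite{SLD,LHCbjj} has an endpoint for one parent, but it
is never smaller than the invariant mass, so it has none for two.

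In this article we find the variable that has an endpoint for any number
of parents, and show that it is optimal. It builds on the corrected mass
and on the familiar bound $p_T^{\rm rel}\le M/2$ for a single daughter.
The ideas of minimizing over assignments of particles to parents, and of
defining a variable as the least mass consistent with the data, come from
work on $m_{T2}$ \cite{LB,CH}. Our simplest version contains an
unnormalized jet broadening \cite{CTW}. To our knowledge the bound for
arbitrary overlaps and cascades, its optimality and its value on signal
are new.

These three results are proved below. We then derive a lower bound on
the signal yield at leading order. The resulting reach is a projection:
no simulation was performed, and it depends on backgrounds that we can
only estimate.

\section{Neutralino Decay to Three Quarks}

We follow Ref.~\cite{KR} in taking $\chi\to cbs$ through the coupling
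$\lambda''_{223}$, with a universal squark mass and with quark masses and
Yukawa couplings neglected. We treat the neutralino mass $M$ and lifetime
$\tau$ as free. Our yield will use only the strange quark jet, so it does
not matter whether the $b$ and $c$ decay products are assigned to the
vertex.

Let $\xi_i=2E_i/M$ in the neutralino rest frame. The three squark-exchange
diagrams are weighted by hypercharge, and their spinor structures add to
zero by a Fierz identity. Since $b$ and $s$ have equal hypercharge, only
the charm structure survives, and $|{\cal M}|^2\propto\xi_c(1-\xi_c)$.
Integrating over $1-\xi_s<\xi_c<1$ gives the strange quark spectrum
$2\xi_s^2(3-2\xi_s)$.

For an unpolarized neutralino the component $\nu$ of the quark's direction
along any fixed axis is uniform on $[-1,1]$. The probability that
$\xi_s|\nu|>w$ is therefore
\begin{eqnarray}
F(w)&=&\int_w^1 d\xi\;2\xi^2(3-2\xi)\left(1-\frac w\xi\right)\nonumber\\
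&=&1-\frac{5w}{3}+w^3-\frac{w^4}{3}.
\label{eq:F}
\end{eqnarray}
For unequal heavy squark masses the spectrum has the Michel form
\cite{Michel}. Its softest case, $12\xi^2(1-\xi)$, gives
$F=(1-w)^3(1+w)$, which would weaken our numbers by at most a factor of two.

\section{Signals and Backgrounds at LHCb}

Our detector model and selection are as follows.
\begin{itemize}
\item Tracks are straight near the interaction point and are accepted for
$2<\eta<5$. Primary vertices lie on the beam axis.
\item As in Ref.~\cite{KR}, the only detector effect is the vertex
resolution. The tracks of a vertex come from a cylinder of length
$\delta z=200~\mu$m and radius $\delta r=30~\mu$m centered on its
fitted position.
\item We require one vertex at a distance $r$ from the beam with
$0.4~{\rm mm}<r<3~{\rm mm}$. The upper limit keeps it away from
detector material.
\item We require that one of the variables defined below exceed
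$t=12.6$ GeV. This is just above twice the mass of the $B_c$, the
heaviest known weakly decaying hadron.
\end{itemize}

\subsection{Overlapping Decays}

Put the primary vertex at the origin, and let $L$ be the largest distance
from it to a point of the resolution cylinder. For a track with momentum
${\bf p}_a$ passing through ${\bf x}_a$, define
\begin{equation}
{\bf k}_a=\frac{{\bf x}_a\times{\bf p}_a}{L},\qquad
\ell_a=\sqrt{{\bf p}_a^2-{\bf k}_a^2}.
\end{equation}
The vector ${\bf k}_a$ is the same for every point on the track. Its length
is the momentum times the impact parameter, divided by $L$. For weights
$z_a\ge0$ let $A=\sum z_a|{\bf p}_a|$ and $B=\sum z_a\ell_a$, and set
\begin{equation}
C(z)=\sqrt{A^2-B^2}+\Big|\sum_a z_a{\bf k}_a\Big|.
\label{eq:C}
\end{equation}
For outgoing tracks from one point at distance $L$, with all $z_a=1$, this
is the corrected mass for massless tracks. In general it needs neither a
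flight direction nor particle identification. It can also be written as
\begin{eqnarray}
C(z)&=&\inf_{Y\ge0}\;\max_{|{\bf u}|\le1}\;\sum_a z_a\,h_a(Y,{\bf u}),
\label{eq:Cvar}\\
h_a&=&|{\bf p}_a|\cosh Y-\ell_a\sinh Y+{\bf u}\cdot{\bf k}_a.\nonumber
\end{eqnarray}

Our variable is the least total cost of sharing the tracks among any number
of groups. We also define a closed-form companion:
\begin{eqnarray}
W&=&\inf\Big\{\sum_jC(z^{(j)})\;:\;\sum_jz^{(j)}_a=1\ \ \forall a\Big\},
\label{eq:W}\\
\Pi&=&\sum_a|{\bf k}_a|+\Big|\sum_a{\bf k}_a\Big|.
\label{eq:Pi}
\end{eqnarray}
The reverse triangle inequality gives
$\sqrt{A^2-B^2}\ge\sum z_a|{\bf k}_a|$. Summing over groups and using the
triangle inequality on the second term of Eq.~(\ref{eq:C}) gives $\Pi\le W$.
Putting each track in its own group gives
$W\le2\sum|{\bf k}_a|\le2\Pi$.

\medskip\noindent
{\bf Result 1 (endpoint).} {\it Suppose each track is either prompt or
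descends from one of $n$ particles of masses $M_1,\dots,M_n$ produced at the
origin. Suppose each track is produced inside the ball $|{\bf x}|\le L$,
or passes through it after being produced. Then}
\begin{equation}
\Pi\le W\le M_1+\dots+M_n .
\label{eq:main}
\end{equation}
The boosts, the decay chains, the positions of intermediate decays and the
unseen particles are all arbitrary.

\smallskip
To prove this, note that prompt tracks have ${\bf k}_a=0$ and form a group
with $C=0$. It is then enough to show that the tracks from one parent, of
mass $M_i$ and momentum $M_i\sinh Y$, have $C\le M_i$. Fix $|{\bf u}|\le1$
and define, for $0<|{\bf x}|\le L$,
\begin{equation}
{\bf v}({\bf x})=\hat{\bf x}\,\sinh Y-\frac{{\bf u}\times{\bf x}}{L}.
\end{equation}
The two terms are orthogonal, so $|{\bf v}|\le\cosh Y$. The field is also
monotone:
\begin{equation}
[{\bf v}({\bf x})-{\bf v}({\bf x}')]\cdot({\bf x}-{\bf x}')\ge0 .
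\label{eq:mono}
\end{equation}
Indeed the cross product drops out, and what remains is
$\sinh Y\,(|{\bf x}|+|{\bf x}'|)(1-\hat{\bf x}\cdot\hat{\bf x}')$.

Some decays may occur where ${\bf v}$ is not yet defined. The
Debrunner--Flor theorem \cite{DF} states that a monotone map with values in
a compact convex set can be extended to any further point, staying monotone
and keeping its values in that set. We apply it once for each such decay,
so that Eq.~(\ref{eq:mono}) and $|{\bf v}|\le\cosh Y$ hold at every decay
point.

Now assign to a particle at ${\bf x}$ the number
\begin{equation}
G=E\cosh Y-{\bf p}\cdot{\bf v}({\bf x}).
\end{equation}
It has the following properties.
\begin{itemize}
\item $G\ge0$, because $|{\bf p}|\le E$ and $|{\bf v}|\le\cosh Y$.
\item The sum of $G$ is conserved in each decay, because $G$ is linear in
the four-momentum.
\item $G$ cannot increase in flight. The displacement is along ${\bf p}$, so
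this is Eq.~(\ref{eq:mono}).
\item The parent moves radially, and starts with
$G=M_i\cosh^2Y-M_i\sinh^2Y=M_i$.
\end{itemize}
Follow the decay chain, discard the unseen particles, and follow each track
to the point where it leaves the ball. There
$\hat{\bf x}\cdot{\bf p}_a=\ell_a$, so
$G=E_a\cosh Y-\ell_a\sinh Y+{\bf u}\cdot{\bf k}_a\ge h_a$. Hence
$\sum_ah_a(Y,{\bf u})\le M_i$ for every ${\bf u}$, and
Eq.~(\ref{eq:Cvar}) gives $C\le M_i$. This proves Eq.~(\ref{eq:main}).

With pile-up the parents may come from different collisions. There is a
transverse version that needs only the beam axis. Replace the ball by the
cylinder of radius $R=r+\delta r$ around the beam, ${\bf p}$ by ${\bf p}_T$,
$E$ by $E_T=\sqrt{m^2+p_T^2}$, and ${\bf k}_a$ by the signed number
$k_a=({\bf x}_a\times{\bf p}_a)_z/R$. The only change in the proof is that
the sum of $E_T$ may decrease in a decay. It cannot increase, by the
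Cauchy--Schwarz inequality applied to $E_T=\sqrt{(E+p_z)(E-p_z)}$. Thus for
parents produced anywhere on the axis,
\begin{equation}
\Pi_T\equiv2\max\Big(\sum_{k_a>0}k_a,\;\sum_{k_a<0}|k_a|\Big)\le\sum_iM_i .
\label{eq:PiT}
\end{equation}

A cut $W>t$ or $\Pi_T>t$ therefore rejects every vertex made from at most two
Standard Model hadron decay chains and any number of prompt tracks. This
includes the two-$b$ and the $b$-plus-strange overlaps of Ref.~\cite{KR}.
In that detector model their contribution is zero at any luminosity.

\subsection{Optimality and Signal Response}

In this subsection the tracks are massless and come from one point ${\bf x}$,
with $|{\bf x}|=L$ and ${\bf p}_a\cdot{\bf x}>0$. Then $\ell_a$ is the momentum
along ${\bf x}$, and ${\bf k}_a$ is the perpendicular momentum rotated by
$90^\circ$. We call an observable {\it admissible} if it is at most
$\sum M_i$ in every configuration covered by Result 1. We call it
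collinear-safe if it is unchanged when a track is split into parallel tracks.

\medskip\noindent
{\bf Result 2 (optimality).} {\it Every admissible collinear-safe observable
is at most $W$. Every admissible observable that depends only on the
${\bf k}_a$ is at most $\Pi$. Moreover,}
\begin{equation}
W=\max\sum_ag_a ,
\label{eq:dual}
\end{equation}
{\it where the maximum is over numbers $g_a$ such that, for each $Y\ge0$,
some $|{\bf u}|\le1$ gives $g_a\le h_a(Y,{\bf u})$ for all $a$.}

\smallskip
Take any group of tracks. If $C=0$ they are indistinguishable from prompt
tracks. Otherwise let $\tanh Y=B/A$, and add one unseen massless particle
that cancels their perpendicular momentum and has rapidity $Y$ along
${\bf x}$. The total energy is then $C\cosh Y$ and the total momentum is
$\hat{\bf x}\,C\sinh Y$. So the group can come from a parent of mass exactly
$C$ that travels from the origin to ${\bf x}$.

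Every sharing in Eq.~(\ref{eq:W}) is thus realized, up to collinear
splitting, by parents of total mass $\sum_jC(z^{(j)})$. This proves the first
claim. For the second, keep the ${\bf k}_a$ and give all non-prompt tracks a
common rapidity along ${\bf x}$. They then form one group with $C=\Pi$.

For the third, call $g$ feasible if $g\cdot z\le C(z)$ for all $z\ge0$.
Summing over groups shows that a feasible $g$ has $\sum g_a\le W$. If we
replace the 1 in Eq.~(\ref{eq:W}) by $z_a$, we get a finite, convex,
homogeneous function $W(z)\le C(z)$. Its supporting hyperplane at
$z=(1,\dots,1)$ is a feasible $g$ with $\sum g_a=W$. By
Eq.~(\ref{eq:Cvar}), feasibility means that for each $Y$,
\begin{equation}
\min_z\;\max_{|{\bf u}|\le1}\;\sum_az_a\,[h_a(Y,{\bf u})-g_a]\ge0 ,
\end{equation}
with $z$ in the unit simplex. The minimax theorem lets us exchange the two
operations, which gives the stated condition.

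Computing $W$ does not require a search over partitions. Drop the prompt
tracks and restrict $Y$ in Eq.~(\ref{eq:Cvar}) to a grid of spacing $\Delta$
covering the track rapidities. Groups at the same grid point can be merged
at no cost, so Eq.~(\ref{eq:W}) becomes a second-order cone program. Each
cost grows by at most a factor $\cosh(\Delta/2)$, which is 1.005 for
$\Delta=0.2$.

One might fear that a minimum over so many hypotheses would also remove the
signal. It does not.

\medskip\noindent
{\bf Result 3 (signal).} {\it Let a particle of mass $M$ decay entirely into
the tracks. Suppose their momenta lie in a plane in its rest frame, whose
normal makes an angle $\alpha\le90^\circ$ with the flight direction. Then}
\begin{equation}
M\min(1,2\cos\alpha)\le W\le M .
\label{eq:planar}
\end{equation}

The upper bound is Result 1, and the lower bound is trivial for
$\alpha=90^\circ$. Otherwise let $\epsilon_a$ and $q_a$ be the rest-frame
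energy and longitudinal momentum. Planarity means $q_a=\zeta_a\tan\alpha$,
where $\zeta_a=\hat{\bf e}\cdot{\bf p}_a$ for some unit vector
$\hat{\bf e}\perp{\bf x}$. Since $\epsilon_a^2\ge\zeta_a^2+q_a^2$, we have
$|\zeta_a|\le\epsilon_a\cos\alpha$. Let $Y'$ be $Y$ minus the parent's
rapidity, and take ${\bf u}=\mu\,\hat{\bf x}\times\hat{\bf e}$. Then
\begin{equation}
h_a=\epsilon_a\cosh Y'-(\tan\alpha\,\sinh Y'-\mu)\,\zeta_a .
\end{equation}
If $\tan\alpha\,|\sinh Y'|\le1$, choose $\mu$ to cancel the second term, so
that $h_a\ge\epsilon_a$. If not, choose $\mu={\rm sign}\,Y'$, so that
\begin{eqnarray}
h_a&\ge&\epsilon_a\left(\cosh Y'-\sin\alpha\,|\sinh Y'|+\cos\alpha\right)
\nonumber\\
&\ge&2\epsilon_a\cos\alpha .
\end{eqnarray}
Thus $g_a=\epsilon_a\min(1,2\cos\alpha)$ is allowed in Eq.~(\ref{eq:dual}),
and $\sum\epsilon_a=M$ completes the proof.

The bound is sharp. A two-body decay at angle $\theta$ lies in a plane with
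$\cos\alpha=\sin\theta$, and it has $W\le2\sum|{\bf k}_a|=2M\sin\theta$.
Three-body decays are planar, and $\cos\alpha$ is uniform when they are
isotropic. So $W=M$ for at least half of fully visible neutralino decays,
apart from the $O(1/\gamma^2)$ fraction with a quark moving backward in the
laboratory.

\subsection{Squark Production}

We now include the acceptance and the loss of neutral particles. We use
$\Pi_T$, so that pile-up does not affect the veto. The calculation applies to
a neutralino from any source, and makes three assumptions.
\begin{itemize}
\item The decay is unpolarized and is treated at leading order. Fragmentation
is collinear, and a jet is accepted if its axis is.
\item With probability at least $1/2$, independently of the kinematics,
tracks assigned to the vertex carry a fraction $x\ge x_0=0.5$ of the strange
jet's momentum. This is an input. Light-quark track fractions peak near 0.6
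\cite{CPTW}, and the lower value allows for losses.
\item The trigger and vertex finding accept these events.
\end{itemize}

Take $\nu$ along the normal to the plane containing the beam and the flight
direction. This momentum component is the same in the laboratory and in the
rest frame. Keeping only the strange jet in Eq.~(\ref{eq:PiT}),
\begin{equation}
\Pi_T\ge x\,\xi_s|\nu|\,M\,\frac{r}{r+\delta r}.
\end{equation}
For $x\ge x_0$ and $r>0.4$ mm the cut is passed whenever $\xi_s|\nu|>w$,
where
\begin{equation}
w=\max\left(\frac{27.1~{\rm GeV}}{M},\;0.43\right).
\label{eq:w}
\end{equation}
The second entry is included to simplify the acceptance.

Let the neutralino have rapidity $y$ and transverse mass $m_T$. A massless
quark has $\eta<2$ when $p_z\cosh2-E\sinh2<0$. In the rest frame this
condition defines a cone whose axis lies in the plane $\nu=0$. The cosine of
its half-angle is
\begin{equation}
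\frac{s}{\sqrt{1+s^2}}\ge\tanh(y-2),\qquad s=\frac{m_T}{M}\sinh(y-2).
\end{equation}
The condition $\eta>5$ gives a second such cone, with $5-y$ in place of $y-2$.
For $2.5\le y\le4.5$, one cosine is at least $\tanh0.5>0.462$ and the other
is at least $\tanh1.5>0.905$.

The directions with a fixed $|\nu|\ge0.43$ form circles of radius less than
0.903. These miss the narrower cone and lose at most a fraction
$\arccos(0.462/0.903)/\pi<1/3$ to the wider one. A neutralino in this rapidity
range that decays in the radial window is therefore selected with probability
\begin{equation}
\varepsilon\ge\frac12\cdot\frac23\,F(w)=\frac{F(w)}{3}.
\label{eq:eff}
\end{equation}

For the 98 GeV neutralino of Ref.~\cite{KR} this gives $\varepsilon>0.11$,
while the background behind the 100-event requirement is gone. We do not
convert this into a squark mass reach, because ATLAS and CMS have since probed
long-lived colored superpartners and their decay products well above a TeV
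\cite{ATLASdv,CMSdv}. The larger gain is in Higgs decays.

\subsection{Higgs Production}

At 13 TeV, 8.09\% of gluon-fusion Higgs bosons have $|y_h|>2.5$
\cite{CMSstxs}. This is 3.9 pb for the two hemispheres together. The region
$y_h>4.5$ needs a gluon momentum fraction above 0.86 and is negligible. We
take $\sigma_F=1.9$ pb for $2.5<y_h<4.5$, with $m_h=125$ GeV and, as at
leading order, no Higgs transverse momentum.

Keep the three quarters of decays with $|\cos\theta^*|\le3/4$. The
neutralinos have rapidities $y_h\pm y^*$ with $|y^*|<{\rm artanh}(3/4)<1$, so
at least one has $2.5\le y\le4.5$. Its decay radius is exponentially
distributed with mean $\lambda=c\tau\,p_T/M$. Here $\lambda$ lies between
\begin{equation}
\lambda_+=c\tau\sqrt{\frac{m_h^2}{4M^2}-1}\quad{\rm and}\quad
\lambda_-=\frac{\sqrt7}{4}\,\lambda_+ .
\end{equation}
The probability of decaying in the radial window is
$P(\lambda)=e^{-0.4\,{\rm mm}/\lambda}-e^{-3\,{\rm mm}/\lambda}$. This function
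has a single maximum, so it is smallest at an end of the interval. With
Eq.~(\ref{eq:eff}), the yield for a luminosity ${\cal L}$ satisfies
\begin{equation}
N\ge\frac{{\cal L}\,\sigma_F}{4}\,{\rm BR}\;F(w)\,
\min\left[P(\lambda_-),P(\lambda_+)\right].
\label{eq:N}
\end{equation}
For example, $M=50$ GeV and $c\tau=1$ mm give $w=0.542$, $F=0.227$ and
$P(\lambda_-)=0.444$. Then $N\gtrsim2400\,{\rm BR}$ at 50 fb$^{-1}$.

Table~\ref{tab:reach} lists the branching ratios that give three events. They
ignore the other five jets and all Higgs bosons with $y_h<2.5$. Lowering $x_0$
to 0.4 would double the entries for $M=50$ GeV.

\begin{table}
\caption{Values of $10^3\times{\rm BR}(h\to\chi\chi)$, rounded up, at which
Eq.~(\ref{eq:N}) gives three events in 50 fb$^{-1}$. This is the 95\% C.L.\
reach if no background remains. For 300 fb$^{-1}$, divide by six.}
\label{tab:reach}
\begin{ruledtabular}
\begin{tabular}{cccccc}
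$M$ (GeV) & $F(w)$ & $c\tau=0.3$ mm & 1 mm & 3 mm & 10 mm\\
\hline
40 & 0.112 & 6.1 & 2.0 & 2.5 & 6.1\\
50 & 0.227 & 8.2 & 1.3 & 1.0 & 2.1\\
55 & 0.279 & 19  & 1.4 & 0.8 & 1.3\\
\end{tabular}
\end{ruledtabular}
\end{table}

By Result 1, any remaining heavy-flavor vertex needs at least three parents.
Part of the suppression of such events is independent of their production.
Let $n$ hadrons from one collision have inverse mean decay lengths $\kappa_i$
along the beam, and let $K=\sum\kappa_i$. Consider the probability $P_n$ that
they all decay beyond $z_0$ and within $\delta z$ of each other. If the first
decays at $z$, each of the others follows within $\delta z$ with probability
at most $\kappa_j\,\delta z\,e^{-\kappa_jz}$. Therefore
\begin{eqnarray}
P_n&\le&\frac{n\,\delta z^{\,n-1}}{K}\,e^{-Kz_0}\prod_i\kappa_i
\le\left(\frac{K\delta z}{n}\right)^{n-1}e^{-Kz_0}\nonumber\\
&\le&\left(\frac{n-1}{ne}\,\frac{\delta z}{z_0}\right)^{n-1}
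\label{eq:Pn}
\end{eqnarray}
for any momentum spectrum.

The rest is an order-of-magnitude estimate and not a bound. We take
$\sigma_{b\bar b}=144~\mu$b in the acceptance \cite{LHCbbb} and a typical
double parton scattering parameter $\sigma_{\rm eff}\approx15$ mb. These give
a four-$b$ cross section
$\sigma_{b\bar b}^2/2\sigma_{\rm eff}\approx0.7~\mu$b, or about
$1.4\times10^{11}$ triples in 50 fb$^{-1}$. With uncorrelated directions, the
second and third hadrons each fall within
$\Delta R<\delta r/(0.4~{\rm mm})$ of the first with probability
$9\times10^{-4}$. Equation~(\ref{eq:Pn}), with
$z_0=(0.4~{\rm mm})\sinh\eta$ and averaged over the acceptance, gives
$P_3<2\times10^{-4}$.

The product is about twenty triple overlaps before any cut on $\Pi_T$. To pass
the cut, three $B$ mesons would have to reach 80\% of their endpoint. This
suggests a small remainder, although the estimate omits correlations from
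gluon splitting, charm, cascade decays and additional collisions. A remainder
of 10 or 100 events would raise the required signal from 3 to about 8 or 22.

For $M=50$ GeV, the reach in Table~\ref{tab:reach} at 3 mm is a hundred times
below the LHCb limit on this decay \cite{LHCb6q}. At 1 mm it is about ten times
below the CMS limit on two-body decays \cite{CMSdj}. Scaling the CMS efficiency
and background for 55 GeV and 1 mm to 3 ab$^{-1}$ gives roughly
$8\times10^{-4}$. Our background-free figure for that point at 300 fb$^{-1}$
is $2.3\times10^{-4}$.

\section{Discussion}

Overlapping decays have no endpoint in invariant mass, but they have an exact
one in $W$. The two-hadron background that set the reach of Ref.~\cite{KR} can
therefore be removed by a cut. Result 2 shows that no collinear-safe variable
with the same guarantee keeps more signal. It also marks the limit of the
method, since a particle lighter than 12.6 GeV never passes. Nothing in
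Results 1--3 is specific to neutralinos or to a forward detector, so they apply
equally to merged vertices at ATLAS and CMS.

The endpoint holds for the true track parameters. Errors $\delta k_a$ shift
$\Pi_T$ by at most $2\sum|\delta k_a|$. The LHCb impact parameter resolution of
$(15+29~{\rm GeV}/p_T)~\mu$m \cite{LHCb6q} corresponds to
$\delta k_a\approx0.1$ GeV for a typical track at $r=0.4$ mm, and less at larger
radius. For comparison, the cut lies about 2 GeV above the endpoint for two
$B$ mesons. The proof does not cover fake tracks, tracks scattered in material,
or tracks produced downstream and wrongly attached to the vertex. These,
together with the trigger and the triple overlaps, must be studied with data or
a detector simulation before Table~\ref{tab:reach} can be taken as the
sensitivity of the experiment.

\end{document}
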